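\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\def\OO{\mathcal{O}}
\def\X{\mathfrak{X}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\patch}{patch}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{Complete curves, holes and affine schemes in the Zariski-Riemann space of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be the Zariski-Riemann space of a field over a Noetherian subring. When $\X$ is a limit of regular surfaces, we prove that a subspace of $\X$ is an affine scheme if and only if it is closed in the inverse topology, contains no complete curve and has no holes. Over an uncountable field the last condition can be replaced by connectedness of the complement. We classify the integrally closed overrings in the same terms, extend the criterion to all two-dimensional Noetherian domains by means of analytic branches, and show that it fails in higher dimensions.
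\end{abstract}

\end{frontmatter}

\section{Introduction}

Fix a field $F$ and a subring $D$, and write $\X$ for the {\it Zariski-Riemann space} of $F/D$, whose points are the valuation rings of $F$ that contain $D$. For $S\subseteq F$ put $\X_S=\{V\in\X:S\subseteq V\}$. The sets $\X_S$ with $S$ finite are a basis for the Zariski topology. A subspace $Z$ containing the point $F$ is a locally ringed space whose ring of global sections is $A(Z)=\bigcap_{V\in Z}V$. Olberding \cite[Theorem 6.1]{OZR} proved that $Z$ is an affine scheme exactly when $Z$ is closed in the inverse topology and $A(Z)$ is a Pr\"ufer domain with quotient field $F$.

The first of these conditions can be read off from $Z$, but the second requires control of the ring $A(Z)$. Its geometric reformulations in \cite[Theorem 6.6]{OZR} and \cite{OGeo} ask that every morphism from $Z$ to the projective line factor through an affine scheme. The usual conditions on $Z$ itself are only sufficient. They include finiteness, restrictions on residue fields (see \cite{OGeo}), and compactness conditions on sets of rank one valuation rings \cite{OComp,OTop,HO}. Finer results are known for rings of polynomials \cite{LT,Per}. For a two-dimensional regular local ring, Heinzer, Loper, Olberding and Toeniskoetter have an ongoing project to classify the integrally closed overrings \cite{HLOT,Int}. In \cite{HLOT} they match the local overrings, apart from certain DVRs, with closed connected sets of valuation rings.

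Our purpose is to remove the condition on $A(Z)$ from Olberding's theorem in dimension two. This covers overrings of two-dimensional Noetherian domains, curves over Dedekind domains, and surfaces over fields. Suppose first that $F/D$ has a regular projective model, as it does when $D$ is excellent. We prove that {\it $Z$ is an affine scheme if and only if it is inverse closed, contains no complete curve and has no holes} (Theorem~\ref{main}). A hole is a connected component of $\X\smallsetminus Z$, in the inverse topology, that does not reach infinity. When $D$ is normal with quotient field $F$, this means that the component contains no localization of $D$ at a height one prime.

Section 2 introduces complete curves and relates the inverse topology to regular models. In Section 3 we show that the valuation overrings of $A(Z)$ are obtained by filling in the holes of $Z$, as in Runge's theorem. This classifies the integrally closed overrings of $D$, local or not. Section 4 contains the criterion for affine schemes. For surfaces over an uncountable field it takes a form that involves only the topology of the pair $(\X,Z)$, and this form is false over every countable field. Section 5 treats arbitrary two-dimensional Noetherian domains. One consequence is that a patch closed set of valuation overrings dominating such a local domain has Pr\"ufer intersection if and only if it contains no complete curve. We give no criterion in higher dimensions. Section 6 shows instead that the natural extensions of these statements are false there.

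Our tools on a single surface are classical. Lemma~\ref{ample} adapts Goodman's construction of an ample divisor on the boundary of an affine surface \cite{Good}; see also \cite{Ample}, and \cite{Bre} for complements of curves in affine surfaces. Xie \cite{Xie} used positivity at infinity to study intersections of finitely many valuation rings with $k[x,y]$.

\medskip

{\it Conventions.} The {\it inverse closed} subsets of $\X$ are the intersections of quasicompact open sets. The {\it patch topology} is generated by the quasicompact open sets and their complements. The corresponding closures of $Y$ are $\inv(Y)$ and $\patch(Y)$, and $\cl(W)=\{V\in\X:V\subseteq W\}$ is the Zariski closure of a point $W$. Connectedness of subsets of $\X$ always refers to the inverse topology. A {\it model} is a projective integral $D$-scheme with function field $F$. For a subset $B$ of a model, $[B]$ is the set of $V\in\X$ with center in $B$. A {\it curve} on a model is an irreducible closed subset of codimension one. For a domain $R$, $\X(R)$ is the space of valuation rings of its quotient field that contain $R$.

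\section{Complete curves and regular models}

We use the following results of \cite{OZR}.
\begin{itemize}
\item[(A)] The space $\X$ is spectral, and its map to each model is spectral, closed and surjective (\S3). The set $\inv(Y)$ consists of the valuation rings containing a member of $\patch(Y)$, or of $Y$ if $Y$ is quasicompact (Propositions 2.1 and 2.2). Also $A(\inv(Y))=A(Y)$ (Proposition 5.6).
\item[(B)] A nonempty subspace $Z$ is an affine scheme if and only if it is inverse closed and $A(Z)$ is a Pr\"ufer domain with quotient field $F$. In this case $Z=\X_{A(Z)}$ (Theorem 6.1 and Proposition 5.6).
\item[(C)] If $Z$ is inverse closed and $A'$ is a ring of fractions of $A(Z)$, then $A'=A(Z\cap\X_{A'})$ (Corollary 5.7).
\end{itemize}
An inverse open set that contains $W$ contains $\cl(W)$, and the inverse closure of each point of $\cl(W)$ contains $W$. Hence, if $Z$ is inverse closed and $W\notin Z$, then $\cl(W)$ lies in a single component of $\X\smallsetminus Z$.

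From now on $D$ is Noetherian with quotient field $K$, and $F/K$ is finitely generated of transcendence degree $d$.

\begin{lemma}\label{basis}
\begin{itemize}
\item[]
\item[{\rm(1)}] The sets $[B]$, with $B$ closed in a model, are the quasicompact open sets of the inverse topology, and so form a basis for it.
\item[{\rm(2)}] If $B$ is closed in a normal model $X$, then $[B]$ is connected if and only if $B$ is connected.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A quasicompact Zariski open set is a finite union of sets $\X_S$ with $S$ finite. It is the preimage of an open subset of any model on which all elements of these sets $S$ define morphisms to $\mathbb P^1_D$. Conversely, such preimages are quasicompact by (A). Now take complements.

(2) A disconnection of $B$ gives one of $[B]$. Conversely, the two parts of a disconnection of $[B]$ are inverse open and inverse quasicompact. By (1) they disconnect the preimage of $B$ in some model $X'$ dominating $X$. By Zariski's connectedness theorem, $X'\to X$ is a closed surjection with connected fibers, so $B$ is disconnected.
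\end{proof}

{\it Through Section 5 we assume that $\dim D+d=2$.} The integral closure of $D$ in $F$ is then Noetherian \cite[(33.2), (33.12)]{Nag} and has the same Zariski-Riemann space, so {\it we also assume that $D$ is integrally closed in $F$}. In particular $D$ is Cohen-Macaulay, and for a point $x$ of a model lying over $\p\in\Spec(D)$ we have the dimension formula
\begin{equation}\label{dim}
\dim\OO_x+\operatorname{tr.deg}\,k(x)/k(\p)=\operatorname{ht}\p+d\le 2.
\end{equation}

Call $W\in\X$ {\it fibral} if $W\ne F$ and its residue field $k(W)$ is transcendental over $k(\p)$, where $\p$ is the center of $W$ in $D$. Apply (\ref{dim}) on a model on which a residually transcendental element is regular at the center of $W$. With the Krull-Akizuki theorem, this shows that $\p$ is maximal, $W$ is a DVR, and $k(W)$ is a function field in one variable over $D/\p$. Thus $\cl(W)$ is the Zariski-Riemann space of this function field, and we call it a {\it complete curve}. Its points other than $W$ are minimal under inclusion in $\X$, and $W$ is in their patch closure.

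The {\it essential} valuation rings are the localizations of $D$ at height one primes if $d=0$, and the members of $\X_K$ other than $F$ if $d=1$. There are none if $d=2$.

The next lemma is an application of a lemma of Seidenberg. For overrings of a two-dimensional regular local ring it appears in \cite{HLOT}.

\begin{lemma}\label{Prufer}
An integrally closed $D$-subalgebra $A$ of $F$ with quotient field $F$ is a Pr\"ufer domain if and only if $\X_A$ contains no complete curve.
\end{lemma}

\begin{proof}
Suppose $\cl(W)\subseteq\X_A$, with $W$ fibral and centered on $\p$. The image of $A$ in $k(W)$ lies in every valuation ring of $k(W)$ over $D/\p$, so it is algebraic over $D/\p$. Hence $W$ is not a localization of $A$, and $A$ is not Pr\"ufer.

Conversely, suppose $t,t^{-1}\notin A_M$ for some prime $M$ and some $t\in F$. Then $M\neq0$, and $A_M[t]/MA_M[t]$ is a polynomial ring in the image of $t$ over $k(M)$ \cite[Theorem 6]{Sei}. A valuation ring $W$ centered on $MA_M[t]$ is fibral, say over $\p$. Since $k(W)$ has transcendence degree one over $D/\p$, the field $k(M)$ is algebraic over $D/\p$. So every member of $\cl(W)$ contains $A$.
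\end{proof}

In Sections 3 and 4 we make the further assumption:
\begin{itemize}
\item[(R)] $F/D$ has a regular model.
\end{itemize}
This holds if $D$ is excellent \cite{Lip2}, or if $D$ is regular and $d=0$. Every model is then dominated by one obtained from a given regular model by blowing up closed points \cite[Tag 0AHH]{Stacks}. By (\ref{dim}), the local ring of a curve on a regular model is fibral or essential, and we describe the curve by the same word. Every essential valuation ring is the local ring of a curve on every regular model.

For a divisor $\Delta$ and a fibral curve $C$ over $\p$, let $\Delta\cdot C$ be the degree of $\OO(\Delta)|_C$ over $D/\p$. We need the following standard facts about a nonzero effective divisor $\Gamma$ supported in a closed fiber of a regular model.
\begin{itemize}
\item[(I$_0$)] If $d=0$ and the components of $\Gamma$ are fibral, then $\Gamma^2<0$ \cite[Lemma 14.1]{Lip1}.
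\item[(I$_1$)] If $d=1$, then $\Gamma^2<0$ unless $\Supp\Gamma$ is the whole fiber \cite[Theorem 9.1.23]{Liu}. (The fibers are connected because $D$ is integrally closed in $F$.)
\item[(I$_2$)] If $d=2$ and $\Gamma\cdot\Delta=0$ for a divisor $\Delta$ with $\Delta^2>0$, then $\Gamma^2<0$. This is the Hodge index theorem.
\end{itemize}

\begin{lemma}\label{comp}
Assume {\rm(R)}, and let $Z$ be inverse closed. Each component $\Omega$ of $\X\smallsetminus Z$ is inverse open. Each inverse quasicompact subset of $\Omega$ lies in a set $[B]\subseteq\Omega$, where $B$ is a connected closed subset of a regular model.
\end{lemma}

\begin{proof}
By Lemma~\ref{basis}, the sets $[B]$ with $B$ closed and connected in a regular model are a basis of connected sets for the inverse topology. So $\Omega$ is inverse open, and any two of its points are joined by a finite chain of such sets. Cover the given subset by finitely many of these sets and join them by chains. The union is connected, inverse open and inverse quasicompact, so Lemma~\ref{basis} applies.
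\end{proof}

\section{Holes and intersections of valuation rings}

In this section (R) is in force. We determine the valuation overrings of $A(Z)$ from the components of the complement of $Z$.

\begin{definition}
Let $Z\subseteq\X$ be nonempty and inverse closed. If $d<2$, a component of $\X\smallsetminus Z$ is {\it unbounded} if it contains an essential valuation ring. If $d=2$, it is {\it unbounded} if it contains $[\Supp\Delta]$ for an effective divisor $\Delta$ on a regular model with $\Delta^2>0$. The other components are the {\it holes} of $Z$.
\end{definition}

\begin{lemma}\label{ample}
Let $B$ be a connected proper closed subset of a regular model $X$. Suppose that $B$ contains an essential curve, or that $d=2$ and $B$ contains an effective divisor of positive self-intersection. Then there is a finite set $S\subseteq F$ such that $\X\smallsetminus[B]=\X_S$ and $F$ is algebraic over $K(S)$.
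\end{lemma}

\begin{proof}
Call a nonzero effective divisor $\Delta$ {\it positive} if $\Delta\cdot C>0$ for each fibral curve $C$ in its support. We first find a positive divisor supported in $B$. An essential curve is positive. If $d=2$, let $C_1,\dots,C_s$ be the curves in $B$, and maximize $\Gamma^2$ over the real divisors $\Gamma=\sum c_iC_i$ with $c_i\ge0$ and $\sum c_i=1$. At the maximum, $\Gamma\cdot C_i$ has the same value for all $i$ with $c_i>0$, and this value is $\Gamma^2>0$. A multiple of a nearby rational divisor with the same support is positive.

If $\Delta$ is positive and $C$ is a curve that meets $\Supp\Delta$ without lying in it, then $n\Delta+C$ is positive for large $n$. Since $B$ is connected, it is a union of curves, and we obtain a positive divisor $\Delta$ with support $B$.

The sheaf $\OO(\Delta)|_\Delta$ has positive degree on each one-dimensional component of each closed fiber of $\Delta\to\Spec(D)$. It is therefore ample on these fibers, and hence ample \cite[(4.7.1)]{EGA}. For large $n$, then, $\OO(n\Delta)|_\Delta$ is globally generated and has no $H^1$. The maps
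$$H^1(X,\OO((n-1)\Delta))\longrightarrow H^1(X,\OO(n\Delta))$$
are thus eventually surjective. As these $D$-modules are Noetherian, the maps are eventually bijective. It follows that for large $n$ every section of $\OO(n\Delta)|_\Delta$ lifts to $X$. So $\OO(n\Delta)$ is generated by a finite set $S\subseteq F$ of global sections with $1\in S$.

The elements of $S$ are regular off $B$. At each point of $B$, one of them has its inverse in the maximal ideal. Hence $\X\smallsetminus[B]=\X_S$. If $d=1$, some element of $S$ has a pole along an essential curve, so it is transcendental over $K$. If $d=2$, then $\Delta^2>0$, so the morphism defined by $S$ has two-dimensional image. In all cases $F$ is algebraic over $K(S)$.
\end{proof}

\begin{theorem}\label{hull}
Let $Z\subseteq\X$ be nonempty and inverse closed, and let $A=A(Z)$.
\begin{itemize}
\item[{\rm(1)}] $A$ has quotient field $F$ if and only if $d=0$ or $\X\smallsetminus Z$ has an unbounded component. If $d=2$, there is at most one unbounded component.
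\item[{\rm(2)}] If $A$ has quotient field $F$, then $\X_A$ is the union of $Z$ and its holes.
\end{itemize}
\end{theorem}

\begin{proof}
Let $V$ lie in an unbounded component $\Omega$. Pulling back divisors preserves self-intersection, so by Lemma~\ref{comp} we have $V\in[B]\subseteq\Omega$ for some $B$ as in Lemma~\ref{ample}. The set $S$ given by that lemma lies in $A$ but not in $V$. Thus $\Omega$ is disjoint from $\X_A$. Moreover $F$ is algebraic over $A$, and since $A$ is integrally closed in $F$, its quotient field is $F$.

For $a\in F$, let $P_a$ be the polar divisor of $a$ on a regular model on which $a$ defines a morphism to $\mathbb P^1_D$. Then $[\Supp P_a]=\{V:a\notin V\}$ and $\OO(P_a)$ is globally generated.

Suppose $A$ has quotient field $F$. If $d=1$, an element of $A$ transcendental over $K$ lies outside some essential valuation ring, which is therefore not in $Z$. If $d=2$, take algebraically independent $a,b\in A$. On a common model $(P_a+P_b)^2=2P_a\cdot P_b>0$, so some connected component of $P_a+P_b$ has positive self-intersection. In both cases there is an unbounded component. Uniqueness for $d=2$ follows from (I$_2$). This proves (1).

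For (2), it remains to show that if $a\in A$ and $a\notin V$, then the component $\Omega$ containing $V$ is unbounded. Let $\Gamma$ be the connected component of $P_a$ through the center of $V$, so that $[\Supp\Gamma]\subseteq\Omega$. If $\Gamma$ contains an essential curve we are done. Otherwise $\Gamma$ consists of fibral curves in one closed fiber, and $\Gamma^2=\Gamma\cdot P_a\ge0$. For $d=0$ this contradicts (I$_0$).

If $d=1$, then $\Supp\Gamma$ is a whole fiber by (I$_1$). By (1) there is an essential $U\notin Z$. The set $\cl(U)$ maps onto $\Spec(D)$, so it meets $[\Supp\Gamma]$. Hence $U\in\Omega$.

If $d=2$, choose the model so that it also carries an effective divisor $\Delta$ with $\Delta^2>0$ and $[\Supp\Delta]$ in the unbounded component. By (I$_2$), $\Gamma$ meets $\Delta$, so this component is $\Omega$.
\end{proof}

\begin{corollary}\label{class}
The maps $A\mapsto\X_A$ and $Z\mapsto A(Z)$ are inverse bijections between
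\begin{itemize}
\item[{\rm(1)}] the integrally closed $D$-subalgebras of $F$ with quotient field $F$, and
\item[{\rm(2)}] the nonempty inverse closed subsets $Z$ of $\X$ without holes, where $Z=\X$ is excluded if $d>0$.
\end{itemize}
\end{corollary}

\begin{proof}
An integrally closed domain $A$ with quotient field $F$ equals $A(\X_A)$, and $\X_A$ is inverse closed. Now apply Theorem~\ref{hull}.
\end{proof}

In particular, when $d=0$, two nonempty subsets of $\X$ have the same intersection if and only if their inverse closures agree after the holes are filled in.

\section{Affine schemes in $\X$}

We continue to assume (R). The criterion for affine schemes now follows.

\begin{theorem}\label{main}
A nonempty subspace $Z$ of $\X$ is an affine scheme if and only if
\begin{itemize}
\item[{\rm(a)}] $Z$ is inverse closed,
\item[{\rm(b)}] $Z$ contains no complete curve, and
\item[{\rm(c)}] $Z$ has no holes.
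\end{itemize}
\end{theorem}

\begin{proof}
If $Z$ is an affine scheme, then by (B), $Z=\X_A$ for a Pr\"ufer domain $A$ with quotient field $F$. Lemma~\ref{Prufer} and Corollary~\ref{class} give (a)--(c).

Conversely, assume (a)--(c). If $d>0$, a closed fiber of a regular model contains a fibral curve, so $Z\ne\X$ by (b). By Corollary~\ref{class}, $A=A(Z)$ has quotient field $F$ and $Z=\X_A$. By Lemma~\ref{Prufer}, $A$ is Pr\"ufer, and (B) applies.
\end{proof}

Neither (b) nor (c) can be omitted. Let $D$ be a two-dimensional regular local ring with quotient field $F$. Then $\X$ satisfies (a) and (c), while the set of localizations of $D$ at nonmaximal primes satisfies (a) and (b).

When $D$ is a field, (c) still involves intersection numbers. If the field is uncountable, they can be eliminated.

\begin{theorem}\label{unc}
Let $F$ be a function field in two variables over an uncountable field $D$. A nonempty subspace $Z$ of $\X$ is an affine scheme if and only if $Z$ is inverse closed, $Z$ contains no complete curve, and $\X\smallsetminus Z$ is connected.
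\end{theorem}

\begin{proof}
Necessity follows from Theorems~\ref{main} and~\ref{hull}(1). For sufficiency we must show that $\Omega=\X\smallsetminus Z$ is unbounded.

Fix a regular model $X_0$. A model obtained from $X_0$ by point blowups is determined by the finite set of infinitely near points that are blown up. Let $\mathfrak S$ be the directed set of these models for which every point $x$ blown up satisfies $[x]\cap Z\ne\emptyset$. Say that a curve or closed point $B$ of a model in $\mathfrak S$ is {\it external} if $[B]\cap Z=\emptyset$. An external curve or point is untouched by further blowups within $\mathfrak S$, so we identify it with its transforms. Intersection numbers of external curves are then well defined.

The sets $[B]$ with $B$ external cover $\Omega$. Indeed, let $V\in\Omega$. Then $V\in[B']\subseteq\Omega$ for a closed subset $B'$ of a model $X'$ obtained from $X_0$ by point blowups. Performing only those blowups whose centers $x$ satisfy $[x]\cap Z\neq\emptyset$ gives $X\in\mathfrak S$. The map $X'\to X$ is an isomorphism away from finitely many external points. So the image of $B'$ in $X$ is a finite union of external curves and points, and it contains the center of $V$.

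Let $G$ be the graph whose vertices are the external curves, two being adjacent if they meet. Then $\Omega$ is a disjoint union of inverse open sets of two kinds: the union of the sets $[C]$ over a connected component of $G$, and the set $[x]$ for an external point $x$ on no external curve. Since $\Omega$ is connected, just one of these sets occurs.

For each closed point $p\in X_0$, the set $[p]$ contains a complete curve, as one sees by blowing up $p$. So $[p]$ meets $\Omega$. It follows that $G$ is connected and that the images of the external curves cover the closed points of $X_0$. Since $D$ is uncountable, countably many proper closed subsets cannot cover these points. Thus $G$ is uncountable, and some vertex $C_0$ has uncountably many neighbors. For some $m\ge1$, infinitely many neighbors $C_1,C_2,\dots$ satisfy $C_i^2\ge-m$. Then
$$(mC_0+C_1+\dots+C_N)^2\ \ge\ m^2C_0^2+2mN-mN,$$
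which is positive for large $N$. Hence $\Omega$ is unbounded.
\end{proof}

For $d=2$ the complete curves are the closures of the points of $\X$ that are neither closed nor generic. So the conditions of Theorem~\ref{unc} depend only on the topology of the pair $(\X,Z)$. The theorem is false over every countable field.

\begin{example}
Let $F$ be a function field in two variables over a countable field $D$, and list the fibral valuation rings as $W_1,W_2,\dots$. We construct connected unions of curves $B_n$ on regular models, with negative definite intersection matrices, such that $[B_{n-1}]\cup\{W_n\}\subseteq[B_n]$. Let $B_0$ be the exceptional curve of a point blowup.

Given $B_{n-1}$, blow up points until $W_n$ is the local ring of a curve $C$. The preimage $B$ of $B_{n-1}$ is still connected and negative definite. Enlarge $B\cup C$ to a connected union of curves $B'$. On each component of $B'$ not in $B$, blow up $N$ points lying on no other component, and let $B_n$ be the strict transform of $B'$. This lowers the self-intersection of each new component by at least $N$ and changes no other entry of the intersection matrix. So $B_n$ is negative definite for large $N$.

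The set $Z=\X\smallsetminus\bigcup_n[B_n]$ contains $F$, is inverse closed, contains no $W_n$, and has connected complement. Any set $[\Supp\Delta]$ in the complement lies in some $[B_n]$ by quasicompactness. Since point blowups preserve negative definiteness, $\Delta^2\le0$. Thus the complement is a hole, and $Z$ is not an affine scheme.
\end{example}

\section{Analytic branches}

We now drop (R) and suppose that $d=0$. Thus $D$ is an arbitrary two-dimensional normal Noetherian domain with quotient field $F$. The case $d=1$ reduces to this one: if $Z$ is an affine scheme, then $A(Z)$ contains an element transcendental over $K$, which can be adjoined to $D$.

Let $\m$ be a maximal ideal of height two, and let $\widehat D$ be the completion of $D_\m$. A {\it branch} of $D$ at $\m$ is the normalization $R$ of $\widehat D/\p$, where $\p$ is a minimal prime. Since $\widehat D$ is equidimensional, $R$ is a two-dimensional complete normal local domain, finite over $\widehat D$ and containing $D$. It is excellent, so Sections 3 and 4 apply to $\X(R)$. For $Z\subseteq\X$ we put
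$$Z_R=\{V'\in\X(R):V'\cap F\in Z\}.$$

\begin{lemma}\label{branch}
\begin{itemize}
\item[]
\item[{\rm(1)}] Each $V\in\X$ centered on $\m$ extends to a member of $\X(R)$ for some branch $R$ at $\m$.
\item[{\rm(2)}] A ring $W'\in\X(R)$ is fibral if and only if $W=W'\cap F$ is fibral. In this case $\cl(W')$ maps onto $\cl(W)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The ring $V\otimes_{D_\m}\widehat D$ is faithfully flat over $V$. Choose a prime $\mathfrak M$ over the maximal ideal of $V$ and a minimal prime $\mathfrak q\subseteq\mathfrak M$. By flatness $\mathfrak q$ lies over $0$, so it corresponds to a minimal prime of $F\otimes_{D_\m}\widehat D$, which is a localization of $\widehat D$. The quotient by $\mathfrak q$ is therefore an overring of some $\widehat D/\p$. Take a valuation overring centered on $\mathfrak M/\mathfrak q$.

(2) If $W$ is fibral, then so is $W'$, because $R$ is residually finite over $D_\m$. If $W'$ is fibral, it is a DVR dominating $R$. Then $F$ is dense in the quotient field of $R$ for this valuation, so $k(W)=k(W')$. Both assertions follow.
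\end{proof}

For a valuation overring $V$ dominating a two-dimensional normal Noetherian local domain with maximal ideal $\m$, put $V^\circ=\bigcup_n(V:\m^n)$. This is the smallest overring of $V$ that is not dominating, so it is either essential or the quotient field. If $Y$ is a quasicompact set of such rings $V$, then
\begin{equation}\label{unif}
t\in V^\circ\text{ for all }V\in Y\quad\Longrightarrow\quad \m^nt\subseteq A(Y)\text{ for some }n,
\end{equation}
since the increasing open sets $\{V:\m^nt\subseteq V\}$ cover $Y$.

\begin{theorem}\label{descent}
A nonempty inverse closed subspace $Z$ of $\X$ is an affine scheme if and only if $Z$ contains no complete curve and $Z_R$ has no holes for every branch $R$ of $D$.
\end{theorem}

\begin{proof}
By Lemma~\ref{branch} and Theorem~\ref{main}, the stated condition says that every $Z_R$ is an affine scheme. Put $A=A(Z)$. If $Z$ is an affine scheme, then $Z=\X_A$ contains no complete curve. Also $Z_R$ is the set of valuation overrings of $R[A]$, so it has no holes by Corollary~\ref{class}.

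Conversely, suppose every $Z_R$ is an affine scheme. By Lemma~\ref{Prufer} and (B), it suffices to show that $\cl(W)\not\subseteq\X_A$ for each fibral $W$. By (C) we may localize at the center $\m$ of $W$ and assume that $D$ is local. Let $R=R_1,\dots,R_r$ be the branches, numbered so that $W$ extends to $W'\in\X(R)$. The ring $\prod R_i$ is the normalization of $\widehat D_{\rm red}$ and is finite over it. So there is $0\ne c\in R$ with $cR\times0\times\dots\times0\subseteq\widehat D_{\rm red}$. We construct a suitable function on $R$, lift it to $\widehat D$, and approximate it by an element of $A$.

\smallskip

{\it Step 1.} Let $A'=A(Z_R)$, a Pr\"ufer domain whose localizations at primes are the members of $Z_R$. Choose $V'\in\cl(W')\smallsetminus Z_R$, taking $V'=W'$ if possible. The smallest proper overring $V''$ of $V'$ is either $W'$ or the quotient field, and it lies in $Z_R$. Choose $a_1\in A'\smallsetminus V'$; it is a unit in $V''$.

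The element $c$ is a nonunit in only finitely many essential rings $U\in Z_R$. None of them contains $V''$, so none of their centers in $A'$ lies in the center of $V''$. Hence there is $a_0\in A'$ that is a unit in $V''$ and lies in $cU$ for each of these $U$. The values for $V'$ of the units of $V''$ form an archimedean group, so $a=a_0a_1^n\notin V'$ for large $n$. Thus $a\in A'\smallsetminus V'$, and $a/c$ lies in every essential member of $Z_R$.

\smallskip

{\it Step 2.} An essential ring of a branch $R_i$ that is not in $Z_{R_i}$ restricts to a ring $D_P\notin Z$ with $P$ of height one. Each branch has at least one such ring, by Theorem~\ref{main}. So we may choose a finite product $I$ of height one primes $P$ with $D_P\notin Z$ such that each $IR_i$ has height one and the poles of $a/c$ on $\Spec(R)$ lie in the zero set of $I$.

Let $\mathcal U\subseteq\Spec(D)$ be the complement of the zero set of $I$, and let $\widehat{\mathcal U}$ be its preimage in $\Spec(\widehat D)$. By the choice of $c$, the tuple $(a,0,\dots,0)$ is a regular function on $\widehat{\mathcal U}_{\rm red}$. We have $\dim\widehat D/(I\widehat D+\p)>0$ for every minimal prime $\p$. The Hartshorne-Lichtenbaum theorem \cite[Theorem 3.1]{HL} therefore gives $H^1(\widehat{\mathcal U},\widetilde N)=H^2_I(N)=0$, where $N$ is the nilradical of $\widehat D$. So our function lifts to an element
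$$\textstyle\sum_l t_l\otimes\widehat e_l\ \in\ \Gamma(\mathcal U,\OO)\otimes_D\widehat D=\Gamma(\widehat{\mathcal U},\OO).$$

{\it Step 3.} Every member of $Z$ that does not dominate $D$ is centered in $\mathcal U$, so it contains the $t_l$. Let $Y$ consist of $V'\cap F$ and the members of $Z$ that dominate $D$. This set is patch closed, and $V^\circ\in Z$ for each $V\in Y$; note that $(V'\cap F)^\circ=F$. By (\ref{unif}) there is $n$ with $\m^nt_l\subseteq A(Y)$ for all $l$.

Choose $e_l\in D$ with $e_l\equiv\widehat e_l$ modulo $\m^n\widehat D$, and put $b=\sum t_le_l\in F$. Let $\widetilde V\in\X(R_i)$ extend a member of $Y$. Then $b-a\in\widetilde V$ if $i=1$, and $b\in\widetilde V$ if $i>1$. Since $a\in A(Z_R)$, Lemma~\ref{branch}(1) shows that $b$ lies in the members of $Z$ that dominate $D$. It lies in the other members as well, so $b\in A$. Taking $\widetilde V=V'$ gives $b\notin V'$. As $V'\cap F\in\cl(W)$, the proof is complete.
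\end{proof}

Without (R), it is not enough to look for holes in $\X$ itself.

\begin{example}
Nagata \cite[Appendix, Example 7]{Nag} constructs a normal local domain $D=S[u]$ with $u^2=(y+w)^2$. Here $S$ is a regular local ring with parameters $x,y$ and completion $k[[x,y]]$, the characteristic is not $2$, and $w\in xk[[x]]$. The ideal $P=(x,u-y)$ is a height one prime. Let $Z$ consist of the localizations of $D$ at the nonmaximal primes other than $P$. Then $Z$ is inverse closed and contains no complete curve. Its complement contains $D_P$ and is connected by Lemma~\ref{basis}. However, on the branch $R=k[[x,y]]$ given by $u=-(y+w)$, the ideal $PR$ is maximal. So $Z_R$ contains all essential rings of $R$ and has a hole. Hence $Z$ is not an affine scheme.
\end{example}

For sets of valuation rings centered on closed points, complete curves are the only obstruction.

\begin{theorem}\label{dom}
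Let $D$ be any two-dimensional Noetherian domain. Let $Y$ be a nonempty patch closed set of valuation overrings, each centered on a maximal ideal of $D$. Then $A(Y)$ is a Pr\"ufer domain if and only if $Y$ contains no complete curve.
\end{theorem}

\begin{proof}
As before we may assume that $D$ is normal. Necessity follows from Lemma~\ref{Prufer}. Suppose $Y$ contains no complete curve. Then neither does $Z=\inv(Y)$: the closed points of a complete curve in $Z$ would lie in $Y$ by (A), and so would its generic point. The centers of $Y$ form a patch closed set of closed points in a Noetherian spectrum, so they are finite in number.

Let $R$ be a branch at a maximal ideal $\m$, and let $\Omega$ be a component of $\X(R)\smallsetminus Z_R$. By Theorem~\ref{descent} it suffices to find an essential ring in $\Omega$.

By Cohen's structure theorem, $\widehat D$ is finite over a complete regular local subring $S$. (In mixed characteristic, the residue characteristic is a nonzerodivisor.) Let $L$ be a finite normal extension of the quotient field of $S$ that contains $R$ and copies of the other branches at $\m$. Let $(T,\n)$ be the integral closure of $S$ in $L$. Each of the finitely many $S$-algebra maps $\sigma:\widehat D\to T$ factors through a branch and induces an embedding $F\to L$. Put
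$$Y_\sigma=\{V\in\X(T):\sigma^{-1}(V)\in Y\},\qquad Y'=\textstyle\bigcup_\sigma Y_\sigma.$$
Then $Y'$ is patch closed and stable under the $S$-automorphisms of $L$, and its members dominate $T$.

By Lemma~\ref{branch}, and because $L$ is finite over each branch, no $Y_\sigma$ contains a complete curve. Hence no $\inv(Y_\sigma)$ does. Every nonempty inverse open subset of $\X(T)$ contains a set $[y]$, with $y$ a closed point of a regular model, and so contains a complete curve. Thus each $\inv(Y_\sigma)$ is nowhere dense in the inverse topology, and so is their finite union. We may therefore choose a closed point $y$ such that $[y]$ is disjoint from $Y'$ and maps into $\Omega$.

Choose an essential curve through $y$, with local ring $T_Q$. The normalization of the complete domain $T/Q$ is a DVR. So $T_Q$ properly contains just one member of $\X(T)$, and this member lies in $[y]$. Write $Q\cap S=hS$. The height one primes of $T$ containing $h$ are the conjugates of $Q$. It follows that $h$ is a unit in $V^\circ$ for all $V\in Y'$. By (\ref{unif}) there is $n$ with $\n^n\subseteq hV$ for all $V\in Y'$.

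For $N>n$, choose $h'\in D$ congruent to $h$ modulo $\m^N\widehat D$ and to $1$ modulo the centers of $Y$ other than $\m$. Then $\sigma(h')V=hV$ for all $\sigma$ and all $V\in Y'$. By Lemma~\ref{branch}(1), $\m^n\subseteq h'V$ for every $V\in Y$. Consequently no ring $D_P$ with $h'\in P\subsetneq\m$ lies in $Z$.

In the factorial ring $\OO_y$ write $h=eg$. Here $e$ is a product of local equations of fibral curves, and $g$ is a nonunit divisible by no such equation. Each of these equations divides $\n\OO_y$, so $\n^{N-1}\subseteq e\OO_y$ when $N$ is large. Then, via $D\subseteq R\subseteq T$, we have $h'=e(g+\epsilon)$ with $\epsilon\in\n\OO_y$. The element $g+\epsilon$ is again a nonunit divisible by no equation of a fibral curve. So $h'$ vanishes on an essential curve through $y$.

The local ring of this curve restricts to an essential ring $U$ of $R$ in which $h'$ is a nonunit. By the preceding paragraphs, $U\notin Z_R$ and $\cl(U)$ meets $\Omega$. Hence $U\in\Omega$.
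\end{proof}

For overrings of two-dimensional local domains, this removes the rank one hypothesis from the Pr\"ufer criterion for compact sets in \cite{OComp}.

\begin{corollary}\label{compact}
Let $Y$ be a nonempty set of valuation overrings dominating a two-dimensional Noetherian local domain. If $Y$ is quasicompact and Hausdorff in the Zariski topology, then $A(Y)$ is a Pr\"ufer domain.
\end{corollary}

\begin{proof}
The members of $\patch(Y)$ are also dominating. If $\patch(Y)$ contained a complete curve, then by (A) the closed points of this curve would lie in $Y$. These points form an infinite irreducible space, which is not Hausdorff. Apply Theorem~\ref{dom} to $\patch(Y)$.
\end{proof}

\section{Higher dimensions}

We no longer assume that $\dim D+d=2$. One might hope to extend Theorem~\ref{main} by excluding holes over all normal local rings essentially of finite type over $D$. This fails over every field.

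\begin{example}
Let $D=k[x,y,z]_{(x,y,z)}$ and $F=k(x,y,z)$. Embed $k(x,z)$ in $k((x))$ by sending $z$ to an element of $xk[[x]]$ transcendental over $k(x)$. Put $V_0=k(x,z)\cap k[[x]]$. Then $A=V_0[y]_{(x,y)}$ is a two-dimensional regular local ring that dominates $D$ and has residue field $k$. Let
$$Z=\X_{A[1/x]}\cup\X_{A[1/y]},$$
the set of localizations of $A$ at nonmaximal primes. This inverse closed set is not an affine scheme, since $A(Z)=A$. Its points other than $F$ are closed in $Z$. Each nonempty proper inverse closed subset lies in $\X_{A[1/f]}$ for some nonzero nonunit $f\in A$. It is therefore an affine scheme, as $A[1/f]$ is a PID.

Let $R$ be a normal local overring essentially of finite type over $D$. If $R\not\subseteq A$, then $Z\cap\X_R$ is a proper subset of $Z$ and so is an affine scheme. If $R\subseteq A$, then $A$ dominates $R$. The valuation rings dominating $R$ form a connected set by Lemma~\ref{basis}, and this set misses $Z$ and meets the closure of every point of $\X_R$. Hence $\X_R\smallsetminus Z$ is connected. It contains a localization of $R$ at a height one prime, since otherwise $R=A$, whereas $\dim R=3$. So no such ring $R$ detects a hole in $Z$.
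\end{example}

Theorem~\ref{dom} and Corollary~\ref{compact} fail as well. It is observed in \cite{HLOT} that a three-dimensional regular local ring is the intersection of the local rings along a line in its blowup. We replace the line by a scattered set of points and iterate. For a local ring $R\subseteq F$, let $\Phi(R)$ be the patch closed set of valuation rings of $F$ that dominate $R$.

\begin{lemma}\label{step}
Let $(R,\m)$ be a countable, universally catenary Noetherian local domain of dimension $n\ge3$ with quotient field $F$, and let $0\ne t\in F$. There exist a finite set $\mathcal E\subseteq\Phi(R)$ and overrings $R_1,R_2,\dots$ that dominate $R$ and satisfy the same hypotheses as $R$, with the following properties.
\begin{itemize}
\item[{\rm(1)}] Each $R_i$ contains $t$ or $t^{-1}$.
\item[{\rm(2)}] Valuation rings taken from two different sets among the $\Phi(R_i)$ and the $\{W\}$, $W\in\mathcal E$, are distinct and incomparable.
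\item[{\rm(3)}] If $Y_i\subseteq\Phi(R_i)$ is patch closed for each $i$, then $\mathcal E\cup\bigcup_iY_i$ is patch closed.
\item[{\rm(4)}] A valuation overring of $R$ with center of height one contains some $R_i$ and has center of height one in it.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be the blowup of the fractional ideal $\m(R+Rt)$. Both factors become invertible on $X$. By the dimension formula, the closed fiber $E$ has pure dimension $n-1$. Let $\mathcal E$ be the set of valuation rings centered on generic points of $E$. By the Krull-Akizuki theorem this is a finite set of DVRs.

List the irreducible closed subsets of $E$ of dimension $n-2$ as $C_1,C_2,\dots$. Choose closed points $x_i\in C_i\smallsetminus\bigcup_{j<i}C_j$. These points are distinct, and each $C_j$ contains only finitely many of them. Let $(S_i,\m_i)$ be the local ring of $X$ at $x_i$, and write $\m S_i=\pi_iS_i$. Since $\dim C_i\ge1$, there is $\gamma_i\in\m_i$ that vanishes neither on $C_i$ nor on any component of $E$ through $x_i$.

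Recall that if $\pi,\gamma$ generate a height two ideal in a Noetherian local domain $(S,\n)$, then they are analytically independent. So $S[\pi/\gamma]/\n S[\pi/\gamma]$ is a polynomial ring in $\pi/\gamma$. We may therefore put $u_i=\pi_i/\gamma_i$ and
$$R_i=S_i[u_i]_{(\m_i,\,u_i-1)}.$$
This ring has dimension $n$ by the dimension formula, and (1) is clear.

(2) Comparable valuation rings have centers on $X$ one of which specializes to the other. Distinct DVRs are incomparable. So the only possibility to exclude is that some $W\in\mathcal E$ contains a member of $\Phi(R_i)$. In that case $\gamma_i$ and $u_i$ would be units in $W$, whereas $\pi_i$ is not.

(3) A point $V$ of the patch closure is centered in $E$. If $V\notin\mathcal E$, then $V\in[C_j]$ for some $j$. This patch open set misses $\mathcal E$ and meets only finitely many $Y_i$. So $V$ lies in one of the $Y_i$.

(4) Let $U$ be such a valuation ring, and let $H$ be the closure of its center on $X$. Then $H$ has codimension one and is not contained in $E$. By properness, the principal ideal theorem and catenarity, $H\cap E$ is a nonempty finite union of sets $C_j$. Let $i$ be the largest index that occurs. Then $C_i$ is the only component of $H\cap E$ through $x_i$, so $\pi_i,\gamma_i$ generate a height two ideal of $\OO_{H,x_i}$.

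In particular $\gamma_i$ is a unit in $U$, and $S_i[u_i]\subseteq U$. The image of $S_i[u_i]$ in $k(U)$ is $\OO_{H,x_i}[\pi_i/\gamma_i]$. By analytic independence, $(\m_i,u_i-1)$ generates a proper ideal of this ring. So this maximal ideal contains the center of $U$, and $R_i\subseteq U$. The center has height one by the dimension formula.
\end{proof}

\begin{theorem}
Every countable regular local ring $D$ of dimension at least three is the intersection of a patch closed set $Y$ of pairwise incomparable valuation overrings that dominate $D$. In particular, $Y$ is quasicompact and Hausdorff in the Zariski topology, but $A(Y)$ is not a Pr\"ufer domain.
\end{theorem}

\begin{proof}
List the nonzero elements of the quotient field as $t_0,t_1,\dots$. We define rings $R_s$ indexed by finite sequences $s$ of positive integers, starting with $R_\emptyset=D$. If $s$ has length $m$, apply Lemma~\ref{step} to $R_s$ and $t_m$ to obtain $\mathcal E_s$ and the rings $R_{s,i}$. The sets
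$$Y_m=\bigcup_{|s|<m}\mathcal E_s\ \cup\bigcup_{|s|=m}\Phi(R_s)$$
decrease with $m$, and they are patch closed by repeated use of (3). Let $Y=\bigcap_mY_m$.

By (1), the union of the rings $R_s$ along an infinite sequence is a valuation ring. By (2), $Y$ consists of these unions and the members of the sets $\mathcal E_s$. Two distinct members of $Y$ are incomparable, by (2) applied to the longest $s$ for which both dominate $R_s$. Thus $Y$ is a spectral space without proper specializations, and so it is Hausdorff.

Let $P$ be a height one prime of $D$. By (4) there is an infinite sequence along which every $R_s$ lies in $D_P$. So $D_P$ contains a member of $Y$. Therefore $D\subseteq A(Y)\subseteq\bigcap_PD_P=D$.
\end{proof}

\end{document}
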